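# Information and Estimation in the Poisson Channel, One Photon at a Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Let a non-negative process $X^T$ of law $P$ be observed through a Poisson process of intensity $\gamma X^T$, and let it be estimated by a receiver that takes its law to be $Q$. Atar and Weissman proved that, under the loss $x\log(x/\hat x)-x+\hat x$, three quantities coincide:

- $\gamma$ times the mean loss of the *causal* filter at signal-to-noise ratio (SNR) $\gamma$;
- the integral, over SNR levels in $[0,\gamma]$, of the mean loss of the *non-causal* filter;
- the input-output mutual information plus the relative entropy between the true and the assumed output laws.

We give a short elementary proof. The photons are revealed one at a time, and the relative entropy contributed by each is found by differentiating one explicit function of a real variable. Revealing them in order of arrival gives the causal identity. Revealing them in the order of independent random labels gives the non-causal one. The proof uses no martingales, no Girsanov theorem and no discretization. It also dispenses with the original upper and lower bounds on the signal: integrable paths suffice.

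*Index Terms*: Causal estimation, Mismatched estimation, Mutual information, Point process, Poisson channel, Relative entropy

## 1 Introduction

In the Gaussian channel, mutual information is determined both by the causal mean square error (Duncan [3]) and by the non-causal one (Guo, Shamai and Verdú [6]). Verdú [18] and Weissman [19] showed that relative entropy measures the additional error caused by an incorrect prior. Atar and Weissman [1] found that all of these relations hold in the Poisson channel under a suitable loss. Their Theorem 5.5 combines the continuous-time relations in one statement. Its matched case recovers the classical causal formula [12, Chapter 19] and the non-causal formula of [7] without dark current.

The proof in [1] treats the two filters separately. In each case it invokes a change-of-measure theorem for point processes, represents the output likelihood ratio in terms of the filter, and removes a martingale term. Section 8 of [1] outlines a second route, through scalars, vectors and piecewise constant signals, but leaves the limiting arguments unproved.

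Several other approaches cover parts of the theorem. Réveillac [15] derived the matched non-causal formula by Malliavin calculus. Jiao, Venkat and Weissman relaxed the boundedness assumption for scalar inputs [8], and obtained the causal formula for semimartingale channels from a Doob–Meyer decomposition [9]. Léonard [11] simplified the Girsanov theory behind such formulae when the relative entropy is finite. Recently, Gorle and Weissman [5] treated finite-alphabet channels used a Poisson number of times. For a static input they combine the chain rule over samples with differentiation of a Poisson average, and they also obtain the causal and non-causal relations for finite-state processes.

The goal of this paper is to prove the whole theorem by one elementary computation. We follow the relative entropy between the laws of the first $n$ photons as $n$ grows. Between one photon and the next, the likelihood is an explicit decreasing function, and the fundamental theorem of calculus shows that the increment in relative entropy is an estimation loss. All the increments are non-negative, so they can be summed without any estimate.

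Some of the ingredients are borrowed. Treating SNR as a second coordinate of a point process is an idea of [1, Section 7.1]. Describing a point process by the successive laws of its next point is classical [16, 17], [2, Chapter 7], as is computing its entropy in this way [13]. For a single lifetime, expressions for information in terms of hazard rates appear in [4, 14]. The ratio formula for the conditional mean appears in [15]. The contribution here is the recursion of Section 7.2 as a direct route to both identities, with no likelihood representation, compensation formula or integrability condition to establish.

Section 2 records the one property of the loss that the proof needs, and Section 3 fixes conventions. The results are stated in Section 4. Section 5 recovers the remaining theorems of [1], and Section 6 gives an example. The proof is in Section 7, and Section 8 concludes.

## 2 The Loss Function

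For $x,\hat x\ge 0$ let

$$\ell(x,\hat x)=x\log(x/\hat x)-x+\hat x\in[0,\infty],$$

with $\ell(0,\hat x)=\hat x$, and $\ell(x,0)=\infty$ for $x>0$. At a point $(a,b)$ with positive coordinates, the partial derivatives of $\ell$ are $\log(a/b)$ and $1-a/b$. They are the coefficients in the following identity.

**Lemma 2.1** *For $a,b>0$ and $a',b'\ge0$,*

$$\ell(a',b')=a\,\ell\Big(\frac{a'}{a},\frac{b'}{b}\Big)+a'\log\frac ab+b'\Big(1-\frac ab\Big). \tag{1}$$

*Proof:* If $b'=0<a'$, both sides are infinite. Otherwise the first term on the right equals $a'\log(a'/b')-a'\log(a/b)-a'+b'a/b$. □

## 3 Notation and Conventions

Logarithms are natural, and $0\cdot\infty=0$. We write $P_Y$ for the law of $Y$ when the signal has law $P$, and $E_P$ for the corresponding expectation.

We use three standard facts about relative entropy. First, if the probability measures $\mu,\nu$ have densities $f,g$ with respect to a common measure, then

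$$D(\mu\|\nu)=\int \ell(f,g), \tag{2}$$

since the linear terms integrate to zero. Second, relative entropy cannot increase when the same map, possibly randomized, is applied to both laws (data processing). Third,

$$\int D(P_{Y|X=x}\|Q_Y)\,P(dx)=I_P(X;Y)+D(P_Y\|Q_Y). \tag{3}$$

To see (3), let $f_x,f,g$ be the densities of $P_{Y|X=x},P_Y,Q_Y$, and take expectations in $\log(f_x/g)=\log(f_x/f)+\log(f/g)$. Both terms on the right have integrable negative parts.

We also use two standard facts about a Poisson process with integrable intensity $\lambda$ [10, Chapters 3 and 5].

- It consists of a Poisson$(\int\lambda)$ number of independent points with density proportional to $\lambda$. Hence the ordered list $(u_1,\dots,u_n)$ of its points has density $\lambda(u_1)\cdots\lambda(u_n)e^{-\int\lambda}$.
- If its points receive independent labels, uniform on $[0,\gamma]$, the labelled points form a Poisson process of intensity $\lambda/\gamma$ on the product space.

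## 4 Relative Entropy and Mismatched Estimation

Fix $T>0$. The signal $X^T=\{X_t,\,0\le t\le T\}$ is a jointly measurable process with values in $[0,\infty)$ and with $\int_0^TX_t\,dt<\infty$. Let $P$ and $Q$ be any two laws for it. This includes the setting of [1], where paths are right-continuous with left limits and lie between two positive constants. Given $X^T$, the output $Y_\gamma^T$ is a Poisson process of intensity $\gamma X^T$, and $Y_\gamma^t$ is its restriction to $[0,t]$.

If $Y_\alpha^t$ has arrival times $t_1,\dots,t_n$, then Bayes' rule gives, for $r\le t$,

$$E_Q[X_r|Y_\alpha^t]=\frac{E_Q\big[X_r\,X_{t_1}\cdots X_{t_n}\,e^{-\alpha\int_0^tX_v\,dv}\big]}{E_Q\big[X_{t_1}\cdots X_{t_n}\,e^{-\alpha\int_0^tX_v\,dv}\big]}. \tag{4}$$

We always use this version, and likewise for $P$. Where the ratio is undefined or infinite we set it to $0$. That does not occur for signals between two fixed positive constants, and in general the proof works for any choice of value.

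The mean causal and non-causal losses are

$$\mathsf{cmle}_{P,Q}(\gamma)=E_P\int_0^T\ell\big(X_t,E_Q[X_t|Y_\gamma^t]\big)dt,\qquad \mathsf{mle}_{P,Q}(\gamma)=E_P\int_0^T\ell\big(X_t,E_Q[X_t|Y_\gamma^T]\big)dt .$$

The main result is [1, Theorem 5.5], without its boundedness assumptions.

**Theorem 4.1** *For all $P,Q$ and all $\gamma>0$, the following equalities hold in $[0,\infty]$:*

$$\mathsf{cmle}_{P,Q}(\gamma)=\frac1\gamma\int_0^\gamma\mathsf{mle}_{P,Q}(\alpha)\,d\alpha=\frac1\gamma\Big[I_P(X^T;Y_\gamma^T)+D(P_{Y_\gamma^T}\|Q_{Y_\gamma^T})\Big]. \tag{5}$$

We obtain it from a companion statement, which expresses the relative entropy as the loss between the matched and the mismatched filters.

**Theorem 4.2** *For all $P,Q$ and all $\gamma>0$,*

$$D(P_{Y_\gamma^T}\|Q_{Y_\gamma^T})=\gamma\int_0^TE_P\,\ell\big(E_P[X_t|Y_\gamma^t],E_Q[X_t|Y_\gamma^t]\big)\,dt \tag{6}$$

*and*

$$D(P_{Y_\gamma^T}\|Q_{Y_\gamma^T})=\int_0^\gamma\!\!\int_0^TE_P\,\ell\big(E_P[X_t|Y_\alpha^T],E_Q[X_t|Y_\alpha^T]\big)\,dt\,d\alpha. \tag{7}$$

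## 5 Implications

Nothing in this section is used in the proof of Theorems 4.1 and 4.2.

### 5.1 The Price of Mismatch

Let $V\ge0$ have finite mean $m$, and let $v\ge0$ be a constant. Then

$$E\,\ell(V,v)=E\,\ell(V,m)+\ell(m,v).$$

This is immediate if $m$ or $v$ is zero. Otherwise it follows by averaging $\ell(V,v)=\ell(V,m)+V\log(m/v)+v-m$. Applied conditionally on the output, it shows that the integrands in (6) and (7) are the excess losses due to mismatch. Hence

$$D(P_{Y_\gamma^T}\|Q_{Y_\gamma^T})=\gamma\big[\mathsf{cmle}_{P,Q}(\gamma)-\mathsf{cmle}_{P,P}(\gamma)\big]=\int_0^\gamma\big[\mathsf{mle}_{P,Q}(\alpha)-\mathsf{mle}_{P,P}(\alpha)\big]d\alpha, \tag{8}$$

each expression being valid whenever the matched losses in it are finite. They are finite if $X^T$ takes values in a fixed interval $[a,b]\subset(0,\infty)$, because the matched estimates then lie in $[a,b]$ too. This gives Theorems 4.3 and 4.4 of [1].

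### 5.2 Random Variables

Take $T=1$ and $X_t\equiv X$. The total count $Y_\gamma\sim\text{Poisson}(\gamma X)$ is then a sufficient statistic, and the non-causal identity in (8) becomes the scalar Theorem 4.2 of [1].

Theorem 4.1 of [1] follows by the limiting argument given there. Data processing gives $D(P_{Y_\gamma}\|Q_{Y_\gamma})\le D(P\|Q)$. Moreover, $Y_\gamma/\gamma$ converges in law to $X$ under both priors, and relative entropy is jointly lower semicontinuous under weak convergence. Thus $D(P_{Y_\gamma}\|Q_{Y_\gamma})\to D(P\|Q)$, and

$$D(P\|Q)=\int_0^\infty\big[\mathsf{mle}_{P,Q}(\alpha)-\mathsf{mle}_{P,P}(\alpha)\big]d\alpha .$$

## 6 Example: An On-Off Signal

Let $T=1$ and $X_t\equiv X$. Under $P$, $X=1$. Under $Q$, $X=1$ with probability $\theta\in(0,1)$ and $X=0$ otherwise. Since $X$ can vanish, $Q$ is not covered by the hypotheses of [1], but Theorem 4.1 applies. Put

$$m(r)=\frac{\theta e^{-r}}{1-\theta+\theta e^{-r}} .$$

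If no photon has been seen, the causal estimate is $m(\gamma t)$, and the non-causal estimate at SNR $\alpha$ is $m(\alpha)$. A single photon raises either estimate to $1$, and no further loss is incurred. Therefore

$$\gamma\,\mathsf{cmle}_{P,Q}(\gamma)=\int_0^\gamma e^{-r}\ell(1,m(r))\,dr=\int_0^\gamma\mathsf{mle}_{P,Q}(\alpha)\,d\alpha .$$

The mutual information is zero, and the output relative entropy is $\log(1/\theta)+e^{-\gamma}\log m(\gamma)$. This vanishes at $\gamma=0$, and since $m'=-m(1-m)$ its derivative is $e^{-\gamma}\ell(1,m(\gamma))$, as (5) requires. Here only the wait for the first photon contributes. The general proof performs such a differentiation once for each photon.

## 7 Proofs via Successive Photons

### 7.1 Densities

Let $R=[0,A]\times[0,B]$, with points $u=(s,z)$. Let $X(u)$ be a non-negative, jointly measurable random field with $\int_RX<\infty$, of law $P$ or $Q$. Given $X$, let $N$ be a Poisson process on $R$ of intensity $X$. We list its points by increasing first coordinate, ties having probability zero. Write $N_s$ for the points in $[0,s]\times[0,B]$, and $\Lambda_s$ for the integral of $X$ over that set.

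Let $H_n$ be the set of *histories* $h=(u_1,\dots,u_n)$ with $s_1<\dots<s_n$, equipped with Lebesgue measure, and put $s_h=s_n$. The set $H_0$ consists of the empty history, which has mass one and $s_h=0$. For $u=(s,z)$ with $s>s_h$, let $hu$ denote $h$ with $u$ appended. Define

$$p_s(h)=E_P\big[X(u_1)\cdots X(u_n)\,e^{-\Lambda_s}\big]\quad(s_h\le s\le A),\qquad p(h)=p_{s_h}(h),$$

and define $q_s(h)$ and $q(h)$ in the same way from $Q$. For fixed $h$, each of $p_s(h)$ and $q_s(h)$ is either zero for all $s$ or positive for all $s$. We need three properties, stated for $P$ and equally true for $Q$.

**(a)** The density of $N_s$ is $p_s$. By Bayes' rule, for $u=(s,z)$,

$$E_P[X(u)|N_s=h]=\frac{p(hu)}{p_s(h)} .$$

**(b)** On the event that $N$ has at least $n$ points, its first $n$ points have density $p$ on $H_n$. Indeed, given $X$, integrating out the later points multiplies $e^{-\Lambda_A}$ by $\sum_k(\Lambda_A-\Lambda_{s_h})^k/k!$, which leaves $e^{-\Lambda_{s_h}}$. In particular, $p(h)<\infty$ for almost every $h$.

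**(c)** For $s_h\le r\le A$,

$$p_r(h)+\int_{s_h}^r\!\int_0^Bp(hu)\,dz\,ds=p(h).$$

To see this, multiply $e^{-\Lambda_r}+\int_{s_h}^r\int_0^BX(u)e^{-\Lambda_s}\,dz\,ds=e^{-\Lambda_{s_h}}$ by $X(u_1)\cdots X(u_n)$ and take expectations.

### 7.2 The Recursion

**Proposition 7.1** *With $u=(s,z)$,*

$$D(P_N\|Q_N)=\int_RE_P\,\ell\big(E_P[X(u)|N_s],E_Q[X(u)|N_s]\big)\,du. \tag{9}$$

*Proof:* Put

$$c(h,u)=p_s(h)\,\ell\Big(\frac{p(hu)}{p_s(h)},\frac{q(hu)}{q_s(h)}\Big).$$

We claim that whenever $p(h)$ and $q(h)$ are finite,

$$\ell\big(p_A(h),q_A(h)\big)+\int\ell\big(p(hu),q(hu)\big)\,du=\ell\big(p(h),q(h)\big)+\int c(h,u)\,du, \tag{10}$$

where both integrals are over $(s_h,A]\times[0,B]$.

Suppose that $p(h),q(h)>0$. By (c), the functions $p_s=p_s(h)$ and $q_s=q_s(h)$ are absolutely continuous in $s$. Being positive, they stay in a compact subinterval of $(0,\infty)$. Hence $\ell(p_s,q_s)$ is absolutely continuous, and for almost every $s$,

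$$-\frac{d}{ds}\,\ell(p_s,q_s)=\int_0^B\Big[p(hu)\log\frac{p_s}{q_s}+q(hu)\Big(1-\frac{p_s}{q_s}\Big)\Big]dz .$$

The bracket is integrable in $u$, by (c). By Lemma 2.1, $\ell(p(hu),q(hu))$ equals $c(h,u)$ plus this bracket. Integrating over $u$ gives (10). In the remaining cases, if $p(h)=0$ then (10) is just (c) for $q$, and if $p(h)>0=q(h)$ then both sides are infinite.

Now integrate (10) over $h\in H_n$. With

$$e_n=\int_{H_n}\ell(p_A,q_A),\qquad d_n=\int_{H_n}\ell(p,q),\qquad c_n=\int_{H_n}\int c(h,u)\,du\,dh,$$

the result is $e_n+d_{n+1}=d_n+c_n$. Since $d_0=\ell(1,1)=0$, induction, which involves no subtraction, gives

$$e_0+\dots+e_{n-1}+d_n=c_0+\dots+c_{n-1}. \tag{11}$$

By (2), (a) and (b), the left side of (11) is the relative entropy between the two laws of the list $N$ cut off after $n$ entries. By data processing it is at most $D(P_N\|Q_N)=\sum_ke_k$, and it is at least $e_0+\dots+e_{n-1}$. Letting $n\to\infty$ therefore gives $D(P_N\|Q_N)=\sum_kc_k$. By (a) and Tonelli's theorem, this sum is the right side of (9). □

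### 7.3 Proof of Theorems 4.1 and 4.2

Give each arrival time $t$ of $Y_\gamma^T$ an independent label $\alpha$, uniform on $[0,\gamma]$. Given $X^T$, the pairs $(t,\alpha)$ form a Poisson process $N$ on $[0,T]\times[0,\gamma]$ with intensity $X_t$. The arrivals with label at most $\alpha$ form a copy of $Y_\alpha^T$. Labels can be attached or deleted without knowledge of the signal, so data processing in both directions gives

$$D(P_N\|Q_N)=D(P_{Y_\gamma^T}\|Q_{Y_\gamma^T}).$$

Apply Proposition 7.1 twice.

- *Order by time:* $(s,z)=(t,\alpha)$. Then $\Lambda_t=\gamma\int_0^tX_v\,dv$, and the ratio in (a) is the causal estimate $E_P[X_t|Y_\gamma^t]$ of (4), and likewise for $Q$. The integrand in (9) does not depend on $\alpha$, so (9) is (6).
- *Order by label:* $(s,z)=(\alpha,t)$. Then $\Lambda_\alpha=\alpha\int_0^TX_v\,dv$, and the ratio in (a) is the non-causal estimate $E_P[X_t|Y_\alpha^T]$ of (4), and likewise for $Q$. So (9) is (7).

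This proves Theorem 4.2. Apply it with the point mass $\delta_x$ at a path $x$ in place of $P$. The matched estimates then equal $x_t$, so

$$D\big(P_{Y_\gamma^T|X^T=x}\,\big\|\,Q_{Y_\gamma^T}\big)=\gamma\,\mathsf{cmle}_{\delta_x,Q}(\gamma)=\int_0^\gamma\mathsf{mle}_{\delta_x,Q}(\alpha)\,d\alpha .$$

Integrating against $P(dx)$, and using (3) and Tonelli's theorem, gives (5). □

## 8 Conclusion

The causal and non-causal identities of Atar and Weissman are one sum, taken over the photons in two different orders. Each term is evaluated by the balance equation (10), which rests on Lemma 2.1 and the fundamental theorem of calculus. Because the terms are non-negative, the same argument covers signals that vanish or are unbounded, and cases in which the information measures are infinite.
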